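\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{\bf A Short Proof of the Active Phase for\\ Activated Random Walk on $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hu's bound $C/\ln(1/\lambda)$ on the critical density of Activated Random Walk on $\Z^2$ with sleep rate $\lambda<1$. A refinement of the argument gives the sharp order $\lambda\ln(1/\lambda)$ as $\lambda\to0$.
\end{abstract}

\section{Introduction}

Activated Random Walk (ARW) on $\Z^2$ is a conservative system of active and sleeping particles. An active particle jumps at rate $1$ to a uniformly chosen neighbor and, when alone at its site, falls asleep at rate $\lambda>0$. A sleeping particle does not move, and it wakes up when another particle lands on its site. All initial configurations in this paper consist of active particles.

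The long-time behavior is governed by the density. Rolla, Sidoravicius and Zindy \cite{RSZ19} proved that there is a number $\zeta_c(\lambda)$ such that, for every translation-ergodic initial distribution with density $\zeta$, the system a.s.\ fixates if $\zeta<\zeta_c(\lambda)$ and a.s.\ stays active if $\zeta>\zeta_c(\lambda)$. Here fixation means that each site is eventually free of active particles.

Our purpose is a short proof of the main theorem of Hu \cite{Hu22}, which we obtain with an explicit constant.

\begin{theorem}\label{thm:active}
For all $0<\lambda<1$,
$$\zeta_c(\lambda)\le\frac{\ln 8}{\ln(1/\lambda)}.$$
\end{theorem}

\begin{corollary}\label{cor:active}
We have $\zeta_c(\lambda)<1$ for $\lambda<1/8$, and $\lim_{\lambda\to0}\zeta_c(\lambda)=0$.
\end{corollary}

On $\Z^d$ the same proof gives the constant $\ln(4d)$ in place of $\ln 8$.

An active phase below density one was established on $\Z$ by block arguments \cite{BGH18,ARS22,HRR23}, and in dimensions $d\ge3$ by using transience \cite{ST18,Taggi19}. The planar case with small $\lambda$ was settled independently by Hu \cite{Hu22} and by Forien and Gaudilli\`ere \cite{FG24}. The latter authors sum over the possible final sets of sleeping particles and estimate the stabilization time on a torus. With a multiscale version of that method, Asselah, Forien and Gaudilli\`ere \cite{AFG24} showed that $\zeta_c(\lambda)<1$ for every $\lambda$, and that $\zeta_c(\lambda)\le\lambda|\ln\lambda|^a$ for some $a>0$ and all small $\lambda$.

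The closest work to ours is \cite{Hu22}, which contains the simplest earlier proof that we know. We keep its framework: separate the jumps from the sleep instructions, and take a union bound over the solutions of a mass balance equation. The difficulty is then to bound the expected number of solutions. Hu does so by fixing the number of particles that exit at each boundary site, revealing the box in concentric layers, dominating the number of choices in each layer by conditionally independent geometric variables, and inducting over the layers.

We replace all of these steps with one observation: \textit{at most one solution has the property that the next unused jump at every site points to the left}. This property has probability $4^{-|V|}$ in a region $V$, independently of being a solution. Hence the expected number of solutions is at most $4^{|V|}$. The deterministic comparison behind the observation is akin to the argument of Friedrich and Levine \cite{FL13}, who identify the odometer of a growth model by the absence of cycles among its last used instructions.

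Combined with Wilson's cycle popping \cite{Wilson96}, the observation also gives a stronger bound. We prove it in Section \ref{sec:sharp}, which is not needed for Theorem \ref{thm:active}.

\begin{theorem}\label{thm:sharp}
For all $\lambda>0$, we have $\zeta_c(\lambda)\le3\lambda\big(1+\ln(1+1/\lambda)\big)$.
\end{theorem}

Kaufman and Meisel \cite[Theorem 3]{KM25} proved that $\zeta_c(\lambda)\ge c\lambda\ln(1/\lambda)$ for some $c>0$ and all small $\lambda$. Thus $\zeta_c(\lambda)$ is of order $\lambda\ln(1/\lambda)$ as $\lambda\to0$, as predicted in \cite{AFG24}. We are not aware of an earlier upper bound of this order.

As in \cite{Hu22}, the work is done in finite volume. Let $\N=\{0,1,2,\dots\}$. Given a finite set $V\subset\Z^2$ and an initial configuration $\eta\in\N^V$, run the dynamics in $V$ and kill each particle that jumps out. This finite Markov chain a.s.\ reaches a state with no active particle. Let $S\subseteq V$ be the set of sites that then hold a sleeping particle.

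\begin{theorem}\label{thm:finite}
For every $\lambda>0$, every finite $V\subset\Z^2$ and every $\eta\in\N^V$,
$$\E\big[\lambda^{-|S|}\big]\le8^{|V|}.$$
\end{theorem}

For $\lambda<1$ and $V=\B_N:=\{-N,\dots,N\}^2$, Markov's inequality gives
$$\Pp\left(|S|\ge\frac{3|\B_N|}{\ln(1/\lambda)}\right)\le(8e^{-3})^{|\B_N|}\le e^{-3N^2},$$
which recovers the finite-volume estimate \cite[Theorem 1.4]{Hu22}.

To pass to $\Z^2$ we use the same standard criterion as \cite{Hu22}, due to Rolla and Tournier \cite{RT18}; see \cite[Theorem 2.11]{Rolla20}. \textit{Let the initial configuration be i.i.d.\ with finite mean, and let $K_N$ be the number of particles killed in the dynamics on $\B_N$. If $\limsup_N\E K_N/|\B_N|>0$, then the system on $\Z^2$ a.s.\ stays active.} For an i.i.d.\ Poisson configuration of density $\zeta$ we have $\E K_N=\zeta|\B_N|-\E|S|$, so the criterion implies
\begin{equation}\label{eq:criterion}
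\zeta_c(\lambda)\le\limsup_{N\to\infty}\ \sup_{\eta\in\N^{\B_N}}\frac{\E|S|}{|\B_N|}.
\end{equation}
Theorem \ref{thm:finite} and Jensen's inequality give $\ln(1/\lambda)\,\E|S|\le|V|\ln8$, and Theorem \ref{thm:active} follows from \eqref{eq:criterion}. We prove Theorem \ref{thm:finite} in Sections \ref{sec:site-wise}--\ref{sec:entropy}, with $V$ and $\eta$ fixed.

\section{Site-wise representation}\label{sec:site-wise}

We use the usual construction of the dynamics from stacks \cite{DF91,Rolla20}. The sites carry independent stacks of i.i.d.\ instructions. An instruction says ``sleep'' with probability $\lambda/(1+\lambda)$, and otherwise it says ``jump'' to a uniformly chosen neighbor. A site with $j$ active particles executes its first unused instruction at rate $(1+\lambda)j$. A sleep instruction has an effect only if $j=1$.

Following \cite{Hu22}, we record the two kinds of instructions separately. For $k\ge1$, let $\xi^x_k$ be the destination of the $k$th jump instruction at $x$. For $k\ge0$, let $\chi^x_k$ be the indicator that the $(k+1)$st jump instruction at $x$ is immediately preceded by a sleep instruction. All these variables are independent. Each $\xi^x_k$ is uniform on the four neighbors of $x$, and $\Pp(\chi^x_k=1)=\lambda/(1+\lambda)\le\lambda$.

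\section{Mass balance equation}\label{sec:balance}

For $m\in\N^V$, define $\eta^m\in\Z^V$ by
\begin{equation}\label{eq:balance}
\eta^m(x):=\eta(x)+\sum_{y\in V}\sum_{k=1}^{m_y}\Big(\one\{\xi^y_k=x\}-\one\{y=x\}\Big).
\end{equation}
This is the particle count at $x$, possibly negative, after the first $m_y$ jumps have been made at each site $y$. For a given $\sigma\in\Z^V$, we call $\eta^m=\sigma$ the \textit{mass balance equation}. The following lemma, proved in Section \ref{sec:entropy}, bounds its expected number of solutions.

\begin{lemma}\label{lem:entropy}
For every $\sigma\in\Z^V$,
$$\sum_{m\in\N^V}\Pp(\eta^m=\sigma)\le4^{|V|}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Fix $A\subseteq V$, and let $M_x$ be the total number of jumps made from $x$ during the dynamics. If a particle sleeps at $x$ in the end, then the last instruction executed at $x$ was a sleep instruction, so $\chi^x_{M_x}=1$. On the event $\{S=A\}$, the vector $m=M$ therefore satisfies
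\begin{equation}\label{eq:witness}
\eta^m=\one_A\qquad\text{and}\qquad\chi^x_{m_x}=1\ \text{ for all }x\in A.
\end{equation}
For a deterministic $m$ these two conditions are independent, since the first involves only $\xi$ and the second only $\chi$. A union bound and Lemma \ref{lem:entropy} give
$$\Pp(S=A)\le\lambda^{|A|}\sum_{m\in\N^V}\Pp(\eta^m=\one_A)\le\lambda^{|A|}\,4^{|V|}.$$
Divide by $\lambda^{|A|}$ and sum over the $2^{|V|}$ sets $A$.
\end{proof}

\section{Entropy bound}\label{sec:entropy}

For $m\in\N^V$, let $\mathcal L(m)$ be the event that the next jump at every site points to the left:
$$\mathcal L(m):=\big\{\xi^x_{m_x+1}=x-(1,0)\ \text{ for all }x\in V\big\}.$$

\begin{lemma}\label{lem:unique}
If $m\ne m'$ and both $\mathcal L(m)$ and $\mathcal L(m')$ occur, then $\eta^m\ne\eta^{m'}$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $D:=\{x\in V:m'_x>m_x\}$ is nonempty. Replacing $m$ by $m'$ in \eqref{eq:balance} adds jumps that start in $D$ and deletes jumps that start outside $D$. Neither operation can increase the total mass in $D$. If $x$ is a leftmost site of $D$, then the added jump from $x$ to $\xi^x_{m_x+1}=x-(1,0)$ leaves $D$, and so lowers this mass by one. Hence $\sum_{z\in D}\eta^{m'}(z)<\sum_{z\in D}\eta^m(z)$.
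\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:entropy}]
By Lemma \ref{lem:unique}, the events $\{\eta^m=\sigma\}\cap\mathcal L(m)$, for $m\in\N^V$, are pairwise disjoint. Moreover, $\eta^m$ depends only on the $\xi^x_k$ with $k\le m_x$, so it is independent of $\mathcal L(m)$. Therefore
\[
1\ge\sum_{m}\Pp\big(\{\eta^m=\sigma\}\cap\mathcal L(m)\big)=4^{-|V|}\sum_m\Pp(\eta^m=\sigma).\qedhere
\]
\end{proof}

This completes the proofs of Theorems \ref{thm:finite} and \ref{thm:active}.

\section{Determinant bound}\label{sec:sharp}

To prove Theorem \ref{thm:sharp}, we let the next jumps form any pattern without cycles. For $U\subseteq V$, let $\mathcal T_U(m)$ be the event that the arrows $x\to\xi^x_{m_x+1}$, $x\in U$, contain no directed cycle. Two opposite arrows count as a cycle. Let $L_U:=I-P_U$, where $P_U$ is the transition matrix of simple random walk restricted to $U\times U$, and set $\det L_\emptyset=1$.

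The acyclic choices of arrows on $U$ correspond to the spanning trees of the multigraph obtained by gluing $\Z^2\setminus U$ into a single root. By Kirchhoff's matrix-tree theorem there are $\det(4L_U)$ of them, so
\begin{equation}\label{eq:trees}
\Pp(\mathcal T_U(m))=\det L_U>0.
\end{equation}

\begin{lemma}\label{lem:det}
For every $A\subseteq V$,
$$\Pp(S=A)\le\lambda^{|A|}\,\frac{\det L_{V\setminus A}}{\det L_V}.$$
\end{lemma}

\begin{proof}
On $\mathcal T_V(m)$, every nonempty $D\subseteq V$ contains a site whose arrow leaves $D$, since otherwise following the arrows in $D$ would produce a cycle. This is the only property of $\mathcal L(m)$ used in Lemma \ref{lem:unique}. We may therefore repeat Section \ref{sec:entropy} with $\mathcal T_V$ in place of $\mathcal L$, which gives
\begin{equation}\label{eq:entropy2}
\sum_m\Pp(\eta^m=\one_A)\le\frac1{\det L_V}.
\end{equation}

In particular, a.s.\ only finitely many $m$ satisfy \eqref{eq:witness}. On $\{S=A\}$ there is at least one, and we choose one that maximizes $\sum_xm_x$. For this $m$ the event $\mathcal T_{V\setminus A}(m)$ occurs. Indeed, suppose that the arrows form a cycle with vertex set $\Gamma\subseteq V\setminus A$. Making these jumps changes no particle count and no $m_x$ with $x\in A$. Thus $m+\one_\Gamma$ also satisfies \eqref{eq:witness}, contradicting maximality.

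For a deterministic $m$, the event $\mathcal T_{V\setminus A}(m)$ and the two conditions in \eqref{eq:witness} involve disjoint sets of independent variables. By a union bound and \eqref{eq:trees},
$$\Pp(S=A)\le\lambda^{|A|}\det L_{V\setminus A}\sum_m\Pp(\eta^m=\one_A),$$
and \eqref{eq:entropy2} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $b=e\lambda$. Jensen's inequality, Lemma \ref{lem:det} and the expansion of a determinant in principal minors give
$$e^{\E|S|}\le\E\big[e^{|S|}\big]\le\sum_{A\subseteq V}b^{|A|}\frac{\det L_{V\setminus A}}{\det L_V}=\frac{\det(bI+L_V)}{\det L_V}.$$
Take $V=\B_N$ and $n=2N+2$. The eigenvalues of $L_V$ are
$$\mu_{jk}=\sin^2\frac{\pi j}{2n}+\sin^2\frac{\pi k}{2n}\ge\frac{j^2+k^2}{n^2},\qquad1\le j,k\le n-1.$$
Comparing a sum with an integral, and enlarging the unit square to a quarter disk of radius $\sqrt2$, we obtain
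\begin{align*}
\frac{\E|S|}{n^2}&\le\frac1{n^2}\sum_{j,k}\ln\Big(1+\frac b{\mu_{jk}}\Big)
\le\int_{[0,1]^2}\ln\Big(1+\frac b{|u|^2}\Big)\,du\\
&\le\frac\pi4\int_0^2\ln\Big(1+\frac bt\Big)\,dt
=\frac\pi4\Big[2\ln\Big(1+\frac b2\Big)+b\ln\Big(1+\frac2b\Big)\Big]\\
&\le\frac{\pi e}4\,\lambda\big(1+\ln(1+1/\lambda)\big).
\end{align*}
This bound is uniform in $\eta$. Since $\pi e/4<3$ and $n^2/|\B_N|\to1$, the theorem follows from \eqref{eq:criterion}.
\end{proof}

\end{document}
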